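# The first-order limit law for preferential attachment graphs: a short proof and the exact range of validity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Özdemir (2024) stated that every first-order sentence has a limiting probability in the sequential preferential attachment graph, for all out-degrees $m\ge1$ and all mixing parameters $\alpha\in[0,1]$. We give a short, elementary proof when $\alpha>0$ or $m=1$. In the remaining case, $\alpha=0$ and $m\ge2$, we show that the statement is false. Both results also hold for the classical model.

## 1. Introduction

### The model

Fix $m\ge1$ and $\alpha\in[0,1]$, and put
$$\beta=\frac{1-\alpha}{2},\qquad w(d)=m\alpha+\beta d .$$
We use the models of [1], which are those considered in [16]. The multigraph $G_2$ consists of $m$ edges from vertex $2$ to vertex $1$. For $t\ge3$, we obtain $G_t$ from $G_{t-1}$ by adding the vertex $t$ and then, in order, edges $(t,1),\dots,(t,m)$. These edges have *tail* $t$ and random *heads* in $[t-1]$. Write $d_t(v)$ for the degree of $v$ in $G_t$.

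Given the past, the edge $(t,i)$ has head $v$ with probability

- $\dfrac{w(d)}{m(t-2+\alpha)+\beta(i-1)}$ in the *sequential model*, where $d$ is the current degree of $v$;
- $\dfrac{\alpha}{t-1}+\dfrac{\beta d}{m(t-2)}$ in the *classical model*, where $d=d_{t-1}(v)$.

So in both models
$$\frac{w(d)}{m(t-1)}\le \mathbf P\big((t,i)\text{ has head }v\mid\text{past}\big)\le\frac{w(d)}{m(t-2)}.\tag{1}$$
The case $\alpha=1$ is uniform attachment, and $\alpha=0$ is the Barabási–Albert model. First-order sentences are evaluated in the underlying simple undirected graph.

**Theorem.** *The following hold in both models.*

**(A)** *If $\alpha>0$ or $m=1$, then $\mathbf P(G_n\models\varphi)$ converges for every first-order sentence $\varphi$.*

**(B)** *If $\alpha=0$ and $m\ge2$, there is a first-order sentence $\varphi$ with*
$$\liminf_n\mathbf P(G_n\models\varphi)=0,\qquad\limsup_n\mathbf P(G_n\models\varphi)=1.$$

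### Previous work

For closely related models, Kleinberg and Kleinberg [8] showed that the zero-one law fails for $m\ge3$. Malyshkin and Zhukovskii proved a zero-one law for uniform and preferential attachment trees [12], and a convergence law for uniform attachment with bounded degrees [14]. Convergence for sentences with at most $m-2$ variables is proved in [11, 13].

The strongest previous statement is Özdemir's Theorem 1.1 in [16]. It asserts convergence in the sequential model for all $m$ and $\alpha$, and the classical model is left open there. The proof uses the Pólya urn representation, the local limit theorem of [1], inhomogeneous Markov chains and a martingale law of the iterated logarithm. It also determines which logical types occur unboundedly often, separately in three parameter regimes. I know of no other proof.

### What is new

Part (A) proves Özdemir's theorem for every parameter value for which it is true, and extends it to the classical model. The proof (Sections 2–4) uses none of the machinery just listed.

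The main simplification is Lemma 3. It gives the asymptotic probability of a prescribed neighbourhood, together with a matching upper bound that is *uniform over neighbourhoods of all sizes*. We can therefore sum over all neighbourhoods of a given logical type. If the sum is finite, the count of that type is asymptotically Poisson. If it is infinite, the count tends to infinity. We never need to know which case holds.

Part (B) shows that the remaining case of the theorem in [16] is false. Section 4.3 of [16] deduces that short multicycles eventually stop appearing from the convergence of $\sum_n(\log n)^{5r}n^{-1-\alpha}$. This series diverges at $\alpha=0$, and Proposition 6(b) below shows that the conclusion fails there too.

### Tools and conventions

Reducing a limit law to Poisson counts of cycle neighbourhoods is Lynch's strategy [10], also followed in [14, 16]. Besides standard inequalities, we use only three textbook results.

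1. **Gaifman's theorem** [4, 9]. Every first-order sentence is equivalent to a Boolean combination of *basic* sentences. A basic sentence says: "there are $s$ vertices, at pairwise distances greater than $2r$, whose rooted $r$-balls all satisfy $\psi$", where $\psi$ is first-order.
2. **The Ehrenfeucht–Fraïssé theorem** [9]. Two coloured graphs satisfy the same sentences of quantifier rank at most $q$ if and only if Duplicator wins the $q$-round game on them. For a fixed finite set of colours, this equivalence $\equiv_q$ has finitely many classes.
3. **The method of moments** [6, Chapter 6]. If the joint factorial moments of finitely many counts converge to those of independent Poisson variables, then so does their joint law.

Balls are induced subgraphs, $G_\infty=\bigcup_nG_n$, and "whp" means with probability tending to $1$. Two parallel edges form a cycle of length $2$.

Vertex $1$ is exceptional because it sends no edges. For bookkeeping we give it a loop, which counts as a cycle of length $1$. The attachment rule and the logic ignore this loop.

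## 2. Two first-moment estimates

Estimates of the following kind are well known [2, 5, 11], as is the use of rising factorials of degrees. We include proofs. Put
$$p(x,y)=\min(x,y)^{-\beta}\max(x,y)^{\beta-1}=\frac{\rho(x,y)}{\sqrt{xy}},\qquad \rho(x,y)=\Big(\frac{\min(x,y)}{\max(x,y)}\Big)^{\alpha/2}.$$

**Lemma 1.** *For every finite multigraph $F$ on the positive integers,*
$$\mathbf P(F\subseteq G_\infty)\le C\prod_{xy\in E(F)}p(x,y),$$
*where $C$ depends only on $m$, $\alpha$ and $|E(F)|$.*

*Proof.* Since $p(1,1)=1$, we may assume that $F$ has no loops and no isolated vertices. For $v\le t$, let $k_t(v)$ count the edges of $F$ joining $v$ to a vertex larger than $t$. Put $\phi_k(d)=w(d)w(d+1)\cdots w(d+k-1)$ and
$$M_t=\mathbf 1\{G_t\text{ contains the edges of $F$ inside }[t]\}\prod_{v\le t}\phi_{k_t(v)}(d_t(v)).$$
Then $M_2=O(1)$, and for large $t$ the variable $M_t$ is the indicator of $F\subseteq G_\infty$. Let $t\ge3$.

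Suppose $t\notin V(F)$. We have $w(d)\big(\phi_k(d+1)-\phi_k(d)\big)=\beta k\,\phi_k(d)$. Applying this and (1) to the $m$ edges of $t$ in turn gives
$$\mathbf E[M_t\mid G_{t-1}]\le M_{t-1}\exp\Big(\frac{\beta}{t-2}\sum_vk_t(v)\Big).$$

Suppose $t\in V(F)$, and let $F$ have $j$ edges from $t$ to smaller vertices $v_1,\dots,v_j$. By (1), they appear with conditional probability $O\big(t^{-j}\prod_iw(d_{t-1}(v_i))\big)$. Degrees grow by at most $m$ in one step, and $\phi_k(d)=\Theta(w(d)^k)$. Hence $\mathbf E[M_t\mid G_{t-1}]=O(t^{-j})M_{t-1}$.

Multiply these bounds. An edge $xy$ with $x<y$ contributes a factor $O\big(y^{-1}(y/x)^\beta\big)=O(p(x,y))$. ∎

Fix an integer $R\ge2$. A cycle is *short* if its length is at most $R$. A *knot* is a connected multigraph with at most $4R+3$ edges and minimum degree at least $2$ that is not a cycle.

**Lemma 2.** *If $\alpha>0$, then almost surely:*

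*(a) $G_\infty$ contains only finitely many knots;*

*(b) $\sum_{z\in U}z^{-1/2}<\infty$, where $U$ is the set of vertices within distance $R+1$ of a short cycle in $G_\infty$.*

*Proof.* Comparison with integrals gives $\sum_y\rho(x,y)/y\le4/\alpha$ for every $x$. Let $F$ be a connected multigraph, and let $s_v\ge1$ for $v\in V(F)$, with $s_o\ge3/2$ for some vertex $o$. Then
$$\sum_{x:V(F)\to\mathbb N}\ \prod_vx_v^{-s_v}\prod_{uv\in E(F)}\rho(x_u,x_v)<\infty.\tag{2}$$
Indeed, since $\rho\le1$, we may keep only the edges of a spanning tree. Summing out its leaves one at a time leaves at most a constant times $\sum x_o^{-3/2}$.

For (a), let $F$ be a knot and take $s_v=\deg_F(v)/2$. By Lemma 1 and (2), the expected number of copies of $F$ is finite.

For (b), let $F$ be a short cycle with a pendant path, of length between $0$ and $R+1$, ending at $z$. Give each copy the weight $x_z^{-1/2}$. Take $s_v=\deg_F(v)/2$ and add $1/2$ to $s_z$. By Lemma 1 and (2), the expected total weight is finite.

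In both cases there are only finitely many $F$ to consider. ∎

If $m=1$ there are no knots, so (a) then holds for $\alpha=0$ as well.

## 3. Counting patterns

Fix $L\ge2$ and a possible value $g$ of $G_L$. Write $\mathbf P_g$ for probability conditional on $G_L=g$.

**Marks.** Using extra coins, we mark some of the edges with tail $t>L$ and head $v\le L$. We do this so that, given the past, $(t,i)$ has head $v$ and is marked with probability exactly
$$\frac{w(d_L(v))}{m(t-1)}.$$
This is possible by (1). If $\alpha=1$, every such edge is marked.

**Patterns.** A *pattern* $H$ has a vertex set $[h]$, a subset $S\subseteq[h]$ of *inner* vertices, and $b$ edges. The edges have distinct names $(u,i)\in[h]\times[m]$, where $u$ is the tail. Each edge is of one of two kinds:

- an *ordinary* edge has a head $v\in S$ with $v<u$;
- a *pin* has as its head a vertex of $g$, which is not counted as a vertex of $H$.

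For patterns, the words "connected", "tree" and "cycle" refer to the ordinary edges.

Let $3\le x_1<\dots<x_h\le n$. We say that $H$ *occurs at $x$* if both of the following hold.

- The edges of $G_n$ with head in $x(S)$ are exactly the images of the ordinary edges. Here the image of $(u,i)$ with head $v$ is $(x_u,i)$ with head $x_v$.
- For each pin $(u,i)$ with head $v$, we have $x_u>L$ and the edge $(x_u,i)$ has head $v$.

The occurrence is *marked* if the images of all its pins are marked.

Let $b_u$ be the number of edges with tail $u$, and put
$$a_u=w(m)\mathbf 1_{u\in S}+\beta\cdot\#\{\text{ordinary edges with tail }u\}.$$
Assign a number $d$ to each edge. For a pin with head $v$, it is $d_L(v)$. For an ordinary edge, it is $m$ plus the number of earlier ordinary edges with the same head. ("Earlier" means with lexicographically smaller name in the sequential model, and with smaller tail in the classical model.) Define
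$$f_H(y)=\prod_{\text{edges}}\frac{w(d)}m\ \prod_{u=1}^hy_u^{\,a_u-b_u},\qquad \sigma(x)=\sum_{u=1}^hx_u^{-1/2}.$$

**Lemma 3.** *Let $\pi(H,x)$ be the $\mathbf P_g$-probability of a marked occurrence of $H$ at $x$.*

*(a) There is a constant $C$, independent of $H$, $x$ and $n$, such that*
$$\pi(H,x)\le C\exp\big(C\sigma(x)^2\big)\,n^{-b}f_H(x/n).$$

*(b) For fixed $H$, we have $\pi(H,x)=(1+o(1))\,n^{-b}f_H(x/n)$, uniformly as $x_1\to\infty$.*

*Proof.* Reveal the edges and marks in order. The event requires that the $b$ prescribed edges have the right heads and marks, and that all other edges avoid $x(S)$. As long as the history agrees with these requirements and with $g$, the degrees in $x(S)$ are determined. In particular, the sum of the weights $w(d_{t-1}(v))$ over $v\in x(S)\cap[t-1]$ is
$$W_t=\sum_{u:\,x_u<t}a_u .$$

By (1), a prescribed edge with tail $x_u$ behaves as required with conditional probability
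$$\frac{w(d)}{mx_u}\exp\big(O(1/x_u)\big).$$
If $t\notin\{x_1,\dots,x_h\}$, all $m$ edges of $t$ avoid $x(S)$ with conditional probability at most $\exp(-W_t/t)$. Since $W_{x_u}=O(u)$,
$$\sum_{t\le n,\ t\notin\{x_1,\dots,x_h\}}\frac{W_t}t=\sum_ua_u\log\frac n{x_u}+O\Big(\sum_u\frac u{x_u}\Big).$$
The implied constants depend only on $m$ and $\alpha$, and
$$\sum_u\frac u{x_u}\le\sum_{u'\le u}(x_{u'}x_u)^{-1/2}\le\sigma(x)^2 .$$
Bound all other conditional probabilities by $1$, multiply, and divide by $\mathbf P(G_L=g)$. This proves (a).

For (b), we may assume $x_1>L$ and start revealing after time $L$. No edge can hit $x(S)$ up to time $x_1$. At later times, (1) shows that the bound $\exp(-W_t/t)$ is sharp up to a factor $1+O_H(t^{-2})$. Each of the at most $mh$ unprescribed edges with a tail $x_u$ avoids $x(S)$ with probability $1-O_H(1/x_1)$. So the total relative error is $O_H(1/x_1)$. ∎

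Put
$$\lambda(H)=\int_{0<y_1<\dots<y_h\le1}f_H(y)\,dy\in(0,\infty].$$
A connected pattern with $b=h$ is either unicyclic with no pin, or a tree with one pin. Call its cycle or pin its *seed*. The seed of an occurrence is the image of this seed. A Poisson variable of infinite mean is understood to equal $\infty$.

**Lemma 4.** *The following hold under $\mathbf P_g$.*

*(a) For each fixed $s$, a fixed tree pattern without pins whp has $s$ vertex-disjoint occurrences.*

*(b) Let $\mathcal P_1,\dots,\mathcal P_J$ be disjoint, possibly infinite, sets of connected patterns with $b=h$. Suppose that distinct occurrences of these patterns in a graph always have distinct seeds. Fix $0<M<\infty$. Let $Y_j$ count the marked occurrences of members of $\mathcal P_j$ that have $\sigma(x)\le M$ and whose seed is not contained in $G_L$.*

*Then $(Y_1,\dots,Y_J)$ converges in law, in $\{0,1,\dots,\infty\}^J$, to independent Poisson variables with means $\lambda_j=\sum_{H\in\mathcal P_j}\lambda(H)$.*

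*Proof.* Fix $\varepsilon\in(0,1)$. Call a marked occurrence *late* if $h\le1/\varepsilon$ and $x_1>\varepsilon n$. Only finitely many patterns can have late occurrences. Let $\lambda^\varepsilon(H)$ be the part of the integral $\lambda(H)$ with $y_1>\varepsilon$ if $h\le1/\varepsilon$, and $0$ otherwise.

Consider tuples of late occurrences of fixed patterns $H_1,\dots,H_k$. Taking the union of their vertices, of their inner vertices and of their edges gives a marked occurrence of a single pattern. If the occurrences are vertex-disjoint, the function $f$ of the union is the product of the $f_{H_i}$. By Lemma 3(b) and convergence of Riemann sums, the expected number of vertex-disjoint tuples is
$$(1+o(1))\prod_in^{h_i-b_i}\lambda^\varepsilon(H_i).\tag{3}$$
Likewise, tuples whose union has $h$ vertices and $b$ edges contribute $O(n^{h-b})$ in expectation.

(a) Take $\varepsilon$ small, and let $X$ count late occurrences of the tree. Two overlapping occurrences have a connected union, so the expected number of overlapping pairs is $O(n)$. With (3), this gives $\mathbf E_gX\sim cn$ and $\mathbf E_gX^2\sim c^2n^2$ for some $c>0$. So whp $X\ge cn/2$ and at most $n^{3/2}$ pairs overlap. Then $s$ occurrences chosen at random are disjoint with probability $1-o(1)$.

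(b) Let $Y_j^\varepsilon$ count the late occurrences of members of $\mathcal P_j$, and let $\lambda_j^\varepsilon=\sum_{H\in\mathcal P_j}\lambda^\varepsilon(H)$. In a union of distinct occurrences, every component contains a seed, so it has at least as many edges (including pins) as vertices. A component containing two occurrences contains two seeds, so it has more edges than vertices. Overlapping tuples therefore contribute $O(1/n)$ to any joint factorial moment. By (3), the $Y_j^\varepsilon$ converge to independent Poisson variables with means $\lambda_j^\varepsilon$.

It remains to remove the truncation. We have $Y_j^\varepsilon\le Y_j$ for large $n$, and $\lambda_j^\varepsilon\uparrow\lambda_j$ as $\varepsilon\downarrow0$. If $\lambda_j=\infty$, it follows that $Y_j\to\infty$ in probability.

Suppose $\lambda_j<\infty$. Let $\sigma(x)\le M$, and consider the cube $Q_x=\prod_u\big((x_u-1)/n,\ x_u/n\big]$. The exponents $a_u-b_u$ are uniformly bounded, so $f_H$ varies on $Q_x$ by a factor of at most $\exp(O(\sum_u1/x_u))=\exp(O(M))$. The volume of $Q_x$ is $n^{-h}=n^{-b}$. Thus Lemma 3(a) gives
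$$\pi(H,x)\le C'\int_{Q_x}f_H,$$
with $C'$ independent of $H$, $x$ and $n$. For each $H$ these cubes are disjoint and lie in the domain of integration of $\lambda(H)$. Moreover, $y_1\le\varepsilon$ on $Q_x$ whenever $x_1\le\varepsilon n$. Summing over the occurrences that are not late gives
$$\mathbf E_g(Y_j-Y_j^\varepsilon)\le C'(\lambda_j-\lambda_j^\varepsilon).$$
Now let $n\to\infty$ and then $\varepsilon\to0$. ∎

## 4. Proof of Theorem (A)

Write $\varphi$ as a Boolean combination of basic sentences. Choose $R\ge2$ with $R\ge2r+1$ for all their radii $r$.

The *height* of a vertex of $G_n$ is its distance to the nearest short cycle. Let $N_n$ be the subgraph induced by the vertices of height at most $R$, with each vertex coloured by its height.

### Step 1. Only $N_n$ matters

Consider one basic sentence, with parameters $s,r,\psi$.

Suppose first that some possible value of some $G_t$ contains an $r$-ball that satisfies $\psi$ and is a tree. This ball omits vertex $1$, because of the loop. Regard it as a pattern with all vertices inner. Each vertex at distance less than $r$ from the root is the tail of $m$ edges of the pattern. So every occurrence of the pattern is the entire $r$-ball of its root. By Lemma 4(a) with $L=2$, the basic sentence holds whp.

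Otherwise, every $r$-ball satisfying $\psi$ contains a cycle. It then contains one of length at most $2r+1$, so its root has height at most $r$. A vertex of height at most $r$ has the same $r$-ball in $N_n$ as in $G_n$. Also, two vertices are at distance greater than $2r$ exactly when their $r$-balls are disjoint. So the basic sentence can be evaluated in $N_n$, with its $s$ vertices restricted to heights at most $r$.

Hence there is a sentence $\varphi'$ about coloured graphs, of some quantifier rank $q\ge1$, such that whp
$$G_n\models\varphi\iff N_n\models\varphi'.\tag{4}$$

### Step 2. The structure of $N_n$

Let $\mathcal E_L$ be the event that all knots of $G_\infty$ lie in $G_L$ and, if $\alpha>0$, that the sum in Lemma 2(b) is at most $L$. Since $\alpha>0$ or $m=1$, we have $\mathbf P(\mathcal E_L)\to1$ as $L\to\infty$.

**Claim.** *On $\mathcal E_L$, for $n\ge L$, the coloured graph $N_n$ is obtained from $N_L$ by adding the following disjoint* pieces.

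- *For each short cycle not contained in $G_L$, its $R$-ball. This is a unicyclic component of $N_n$.*
- *For each edge $e$ from a vertex $u>L$ to a vertex of height $j<R$ in $N_L$, the $(R-j-1)$-ball of $u$ in $G_n-e$. This is a tree, joined to the rest of $N_n$ only by $e$.*

*Proof.* Let $N^+$ be the subgraph of $G_n$ induced by the vertices of height at most $R+1$. For each of its vertices of positive height, choose a *parent edge* to a vertex of smaller height. Following parent edges gives a *parent path* to a short cycle.

Call an edge of $N^+$ *extra* if it is neither a parent edge nor on a short cycle. Take an extra edge, the parent paths of its two ends, and a short cycle through the end of each path. Together they form a knot, so they lie in $G_L$. The union of two distinct intersecting short cycles is also a knot. Therefore a short cycle not in $G_L$, together with its descendants, forms a unicyclic component of $N^+$.

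Among the other vertices of $N^+$, let $A$ consist of those whose parent path lies in $[L]$. All extra edges and all short cycles of $G_L$ lie inside $A$. So the remaining vertices form trees, each joined to $A$ by a single parent edge from a vertex $u>L$.

A vertex of $A$ has the same height in $G_L$ as in $G_n$, because its parent path and a short cycle at its end lie in $G_L$. Conversely, take a path of length at most $R+1$ in $G_L$ that starts on a short cycle of $G_L$. It lies in $N^+$, and it cannot leave $A$, since it has no vertex larger than $L$. So $A$ is exactly the set of vertices of height at most $R+1$ in $G_L$. Deleting the vertices of height $R+1$ proves the claim. ∎

The *type* of a piece is its $\equiv_q$-class as a coloured graph, together with the vertex of $N_L$ to which it is attached, if any. For fixed $L$ there are finitely many types.

On $\mathcal E_L$, the truth of $\varphi'$ in $N_n$ is determined by $G_L$ and the numbers of pieces of each type, capped at $q$. Indeed, if these data agree in two graphs, Duplicator wins as follows. She copies moves in $N_L$. When Spoiler enters an unused piece, she pairs it with an unused piece of the same type in the other graph. Within paired pieces she follows a winning strategy. Attaching edges are respected, because the root of a tree piece is its unique vertex of least height.

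### Step 3. Pieces are occurrences

Condition on $G_L=g$. Consider a connected pattern with $b=h$ whose seed is either a short cycle or a pin to a vertex of height $j<R$ in $N_L$. In the first case, define the height of a pattern vertex as its distance to the cycle. In the second, define it as $j+1$ plus its distance to the tail of the pin. Call the pattern *admissible* if

- its inner vertices are exactly those of height at most $R$, and
- every vertex of height less than $R$ is the tail of $m$ edges.

Its type is defined as for pieces, using its inner part and the head of its pin.

An occurrence of an admissible pattern contains every edge of $G_n$ incident with the image of a vertex of height less than $R$. So its inner vertices form the ball around the seed described in the Claim. Its ordinary edges are all the edges with head in this ball. Hence the seed determines the occurrence, as Lemma 4(b) requires.

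On $\mathcal E_L$, take a piece, add the edges pointing into it, and use its attaching edge, if any, as a pin. All these edges lie in $N^+$. By the description of $N^+$ in Step 2, the result is an occurrence of an admissible pattern. It avoids the vertices $1,2\in A$, and it has $\sigma(x)\le L$ if $\alpha>0$.

For each type $\tau$ of admissible pattern, let $X_\tau$ count the occurrences of admissible patterns of type $\tau$ whose seed is not contained in $G_L$. If $\alpha>0$, count only those with $\sigma(x)\le L$. We have shown that on $\mathcal E_L$, $X_\tau$ is the number of pieces of type $\tau$.

### Step 4. The counts converge

We claim that, under $\mathbf P_g$, the vector $(\min(X_\tau,q))_\tau$ converges in law.

If $\alpha=1$, all occurrences are marked, and this is Lemma 4(b) with $M=L$.

Let $\alpha<1$. Lemma 4(b) still gives joint convergence for the types without a pin. (If $\alpha=0$, then $m=1$ and there are no such types.) So it suffices to show that $X_\tau\to\infty$ in probability for each type $\tau$ with a pin.

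Fix an admissible pattern $H$ of type $\tau$, whose pin has head $v$. Take $L'>L$, condition on $G_{L'}$, and apply Section 3 with $L'$ in place of $L$. By Lemma 4(b) with $\mathcal P_1=\{H\}$ and $M=L$, the count $X_\tau$ is at least a variable that converges to a Poisson law of mean $c\,w(d_{L'}(v))$. Here $c>0$ does not depend on $L'$ or $G_{L'}$.

By (1), each later vertex $t$ attaches to $v$ with conditional probability at least $w(m)/(mt)$. So $d_{L'}(v)\to\infty$ almost surely as $L'\to\infty$. Since $\beta>0$, the Poisson mean tends to infinity, which proves the claim.

### Conclusion

By (4) and Steps 2 and 3, there is a $\{0,1\}$-valued function $\Phi_L$, independent of $n$, such that
$$\Big|\mathbf P(G_n\models\varphi)-\mathbf E\,\Phi_L\big(G_L,(\min(X_\tau,q))_\tau\big)\Big|\le\mathbf P(\mathcal E_L^c)+o(1).$$
The expectation converges by Step 4, since $G_L$ takes finitely many values. So the upper and lower limits of $\mathbf P(G_n\models\varphi)$ differ by at most $2\mathbf P(\mathcal E_L^c)$. Letting $L\to\infty$ proves (A). ∎

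## 5. Proof of Theorem (B)

Now let $\alpha=0$ and $m\ge2$. Two old vertices $a,b$ have on the order of $(\log n)/\sqrt{ab}$ common neighbours. This effect also produces the large subdivided cliques found by Dreier, Kuinke and Rossmanith [3].

We use it to define a slowly growing set of vertices on which first-order formulas can quantify over all subsets and all graphs. We then apply the arithmetization method of Kaufmann–Shelah [7] and Shelah–Spencer [17]; see also [15].

### 5.1. Degrees

**Lemma 5.** *Let $s\ge\max(v,2)$.*

*(a) $\mathbf E\,d_s(v)=O(\sqrt{s/v})$ and $\mathbf E[1/d_s(v)]=O(\sqrt{v/s})$.*

*(b) There are deterministic numbers $c_t=(1+O(1/s))\sqrt{t/s}$ such that, for all $\eta>0$,*
$$\mathbf P\Big(\sup_{t\ge s}\Big|\frac{d_t(v)}{c_td_s(v)}-1\Big|>\eta\ \Big|\ G_s\Big)=O\Big(\frac1{\eta^2d_s(v)}\Big).$$

*Proof.* Condition on $G_{t-1}$. Put $d=d_{t-1}(v)\ge2$ and $X=d_t(v)-d$. In both models, each attachment probability is a degree divided by a deterministic number $2mt+O(1)$. Hence
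$$\mathbf EX=\theta_td,\qquad \mathbf E\,X(X-1)=O(d^2/t^2),$$
where $\theta_t=1/(2t)+O(t^{-2})$ is deterministic. We have the identities
$$(d+X)(d+X+1)=d(d+1)+2(d+1)X+X(X-1),$$
$$\frac1{d+X-1}=\frac1{d-1}\Big(1-\frac Xd+\frac{X(X-1)}{d(d+X-1)}\Big).$$
So, in conditional expectation, step $t$ multiplies $d$, $d(d+1)$ and $1/(d-1)$ by
$$1+\theta_t,\qquad1+2\theta_t+O(t^{-2}),\qquad1-\theta_t+O(t^{-2}),$$
respectively. Starting from degree $m$ at time $\max(v,2)$ gives (a).

For (b), take $c_t=\prod_{s<j\le t}(1+\theta_j)$. Given $G_s$, the ratio $d_t(v)/(c_td_s(v))$ is a martingale with mean $1$. Its second moment is at most $(1+1/d_s(v))(1+O(1/s))$, which is $1+O(1/d_s(v))$ because $d_s(v)\le ms$. Apply Doob's maximal inequality. ∎

### 5.2. Common neighbours

**Proposition 6.** *Let $\ell=\log n$ and $k=\lfloor\log\log\log n\rfloor$. Whp the following hold.*

*(a) No vertex $a>\ell^7$ of $G_\infty$ has three common neighbours in $[n]$ with another vertex.*

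*(b) Any two vertices of $[k]$ have three common neighbours in $G_n$ that have no other neighbour in $[k]$.*

*(c) For every $A\subseteq[k]$ there is a vertex $z$ of $G_n$ such that*
$$A=\{a\in[k]:a\text{ and }z\text{ have a common neighbour in }G_n\}.$$

*Proof.* Here $p(x,y)=(xy)^{-1/2}$. By Lemma 1, the expected number of configurations violating (a) is at most
$$C\sum_{a>\ell^7}a^{-3/2}\sum_{b\ge1}b^{-3/2}\Big(\sum_{t\le n}\frac1t\Big)^3=O(\ell^{-1/2}).$$
This proves (a). We prove (b) and (c) together.

**The graph at time $\sqrt n$.** Put $s=\lceil\sqrt n\rceil$, $T=2\lceil k\ell\rceil^2$ and $\xi_v=d_s(v)/\sqrt s$. For large $n$ we have $T\le\ell^3$. By Lemma 5(a), $\mathbf E\xi_v=O(v^{-1/2})$ and $\mathbf E\xi_v^{-1}=O(v^{1/2})$. Markov's inequality and a union bound give, whp,
$$\ell^{-5}\le\xi_v\le\ell^5\quad(v\le T),\qquad k^{-2}\le\xi_a\le k^2\quad(a\le k).\tag{5}$$

Call $z\in(T/2,T]$ *good* if $k^{-2}\le\ell\xi_z\le1$ and $z$ has no common neighbour in $G_s$ with a vertex of $[k]$. The first condition fails with probability $O(1/k)$, by Markov's inequality. By Lemma 1, the second fails with probability at most
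$$C\sum_{a\le k}\sum_{t\le s}\frac1{t\sqrt{az}}=O(k^{-1/2}).$$
So whp at least half of these vertices are good, and hence at least $\ell^2$ are. Condition on a value of $G_s$ with this property and with (5).

**A Poisson coupling.** We have $d_s(v)\ge n^{1/4}\ell^{-5}$ for $v\le T$. By Lemma 5(b) with $\eta=n^{-1/10}$ and a union bound, whp
$$\Big|\frac{d_t(v)}{\xi_v\sqrt t}-1\Big|\le2n^{-1/10}\quad\text{for all }v\le T\tag{6}$$
at all times $t\ge s$.

Say that $t\in(s,n]$ *links* two distinct vertices $a,b\le T$ if exactly two edges of $t$ have heads in $[T]$, and these heads are $a$ and $b$.

Condition on a past for which (6) holds at time $t-1$. Whatever the earlier edges of $t$ do, each edge of $t$ has head $v\le T$ with probability
$$\big(1+O(n^{-1/10})\big)\frac{\xi_v}{2m\sqrt t}.$$
By (5), $\sum_{v\le T}\xi_v\le\ell^8$. So $t$ sends three or more edges into $[T]$ with probability $O(\ell^{24}t^{-3/2})$, and it links $a,b$ with probability
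$$\big(1+O(n^{-1/10})\big)\frac{\kappa\,\xi_a\xi_b}t,\qquad\kappa=\frac{m-1}{4m}.$$
The vertex $t$ links at most one pair. Hence its vector of link indicators is within total variation distance
$$O\big(\ell^{16}n^{-1/10}t^{-1}+\ell^{32}t^{-2}\big)$$
of a vector of independent Poisson variables with means $\kappa\xi_a\xi_b/t$.

Both this error and $\ell^{24}t^{-3/2}$ sum to $o(1)$ over $s<t\le n$. We couple step by step for as long as (6) holds. Then whp no $t\in(s,n]$ sends three edges into $[T]$, and the numbers of links of the pairs $a,b$ coincide with independent Poisson variables $P_{ab}$ of means $\mu\xi_a\xi_b$, where
$$\mu=\kappa\sum_{s<t\le n}\frac1t\in[\ell/20,\ \ell].$$

**Proof of (b).** For distinct $a,b\le k$, the mean of $P_{ab}$ is at least $\ell/(20k^4)$. By Chebyshev's inequality, all these variables are at least $3$ with probability $1-O(k^6/\ell)$. A linking vertex has no other neighbour in $[T]$.

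**Proof of (c).** For $a\le k$ and good $z$, the mean of $P_{az}$ lies between $1/(20k^4)$ and $k^2$. So for large $n$, the events $P_{az}=0$ and $P_{az}>0$ both have probability at least $\exp(-k^2)$. Thus, for each $A\subseteq[k]$,
$$\mathbf P\big(\{a\le k:P_{az}>0\}=A\big)\ge\exp(-k^3)\ge1/\ell .$$
These events are independent for different $z$. The probability that some $A$ is obtained from no good $z$ is therefore at most $2^k(1-1/\ell)^{\ell^2}=o(1)$.

Finally, a common neighbour of $a\le k$ and a good $z$ must be larger than $s$. It sends at most two edges into $[T]$, so it links $a$ and $z$. Hence $a$ and $z$ have a common neighbour exactly when $P_{az}>0$. ∎

### 5.3. Defining all subsets and graphs on a small set

Let $D_0=[n]$. Let $D_{j+1}$ be the set of vertices of $G_n$ that have three common neighbours in $D_j$ with some other vertex. Each $D_j$ is defined by a first-order formula.

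Put $k_0=K_0=n$ and
$$k_{j+1}=\lfloor\log\log\log k_j\rfloor,\qquad K_{j+1}=\lfloor(\log K_j)^7\rfloor .$$
For fixed $j$, both numbers tend to infinity with $n$. Apply Proposition 6(a) with $K_j$ in place of $n$, and 6(b) with $k_j$ in place of $n$. By induction, whp
$$[k_j]\subseteq D_j\subseteq[K_j]\qquad(0\le j\le16).$$

Write $\log_{(j)}$ for the $j$-fold logarithm. For $j\ge1$ we have $k_j\sim\log_{(3j)}n$ and $K_j=\Theta((\log_{(j)}n)^7)$. So $K_4\le k_1$ and $K_{16}\le k_5$ for large $n$. With $D=D_{16}$, whp
$$[k_{16}]\subseteq D\subseteq[k_5]\subseteq[k_4]\subseteq D_4\subseteq[k_1].\tag{7}$$

For a vertex $z$, let $S_z$ be the set of vertices of $D_4$ that have a common neighbour with $z$. Let $\Gamma_z$ be the graph on $D$ in which two distinct vertices are adjacent if they have a common neighbour in $S_z$. Both are first-order definable from $z$.

By (7) and Proposition 6(c), whp every subset of $D_4$ equals some $S_z$. In particular, every subset of $D$ does.

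By (7) and Proposition 6(b) at time $k_4$, whp every pair $a,b\in D$ has a common neighbour $t_{ab}\in D_4$ with no other neighbour in $D$. Given a graph $\Gamma$ on $D$, choose $z$ with $S_z=\{t_{ab}:ab\in E(\Gamma)\}$. Then $\Gamma_z=\Gamma$.

So whp we can quantify over all subsets of $D$ and all graphs on $D$ by quantifying over vertices of $G_n$.

### 5.4. The sentence

Let $\mathrm{tow}(1)=2$ and $\mathrm{tow}(i+1)=2^{\mathrm{tow}(i)}$. For $N\ge2$, let $\log^*N$ be the largest $i$ with $\mathrm{tow}(i)\le N$. With quantifiers over subsets and graphs, we can express
$$(\log^*|D|)\bmod100\in\{0,1,\dots,49\}\tag{8}$$
as follows.

1. Quantify a graph that is a path through all of $D$, and one of its ends. Connectedness is expressed with a set quantifier. This identifies $D$ with $\{1,\dots,|D|\}$. The relation $x\le y$ says that every connected subset of the path containing $1$ and $y$ contains $x$.

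2. Quantify three graphs coding the partial functions $2x$, $2^x$ and $\mathrm{tow}(x)$ on this interval. Each function satisfies $f(x)>x$, so it is coded by the edges $\{x,f(x)\}$. Each is characterized by $f(1)=2$ and $f(x+1)=\tilde f(f(x))$, where one side is defined exactly when the other is. Here $\tilde f(y)$ is $y+2$, $2y$ and $2^y$, respectively.

3. The largest element of the domain of $\mathrm{tow}$ is $\log^*|D|$. Express its residue by quantifying the set of multiples of $100$.

Replace the set and graph quantifiers by vertex quantifiers, using $S_z\cap D$ and $\Gamma_z$. This gives a first-order sentence $\varphi$ that whp holds in $G_n$ exactly when (8) does.

Take $n=\mathrm{tow}(i)$. Then $k_{16}\sim(\log2)\,\mathrm{tow}(i-48)$, so $k_{16}\ge\mathrm{tow}(i-49)$ for large $i$. By (7), whp
$$i-49\le\log^*|D|\le i .$$
Therefore $\mathbf P(G_n\models\varphi)$ tends to $1$ along $i\equiv49\pmod{100}$ and to $0$ along $i\equiv99\pmod{100}$. This proves (B). ∎
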